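\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Concentrated vortices for the gSQG equation]{Existence and uniqueness of concentrated vortices for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating and travelling solutions of the generalized surface quasi-geostrophic equation which concentrate at point vortices and satisfy $\omega=\ep^{-2}f(\psi)$ with $f$ nondecreasing. For all $0<s<1$, and without any regularity of $f$, we prove that co-rotating polygons and translating pairs of this form exist for small $\ep$ if and only if $\liminf_{\tau\to\infty}\tau^{-1/(1-s)}f(\tau)=0$. They are unique among all concentrated solutions with the same profile and symmetry if $\tau f'(\tau)/f(\tau)$ has a limit in $[0,1/(1-s))$ at infinity. Uniqueness can fail for smooth bounded $f$. General nondegenerate configurations are also treated.
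\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{gsqg}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{-s}\vartheta\qquad\text{in }\R^2,
\end{equation}
where $0<s<1$, $(a_1,a_2)^\perp=(a_2,-a_1)$ and
\[
(-\Delta)^{-s}\omega=\G\omega=G*\omega,\qquad G(z)=\frac{c_s}{|z|^{2-2s}},\qquad c_s=\frac{\Gamma(1-s)}{2^{2s}\pi\Gamma(s)}.
\]
The value $s=1/2$ gives the SQG equation \cite{CMT}, and the limit $s\uparrow1$ gives the Euler equation.

Nontrivial global smooth solutions of the SQG equation were first found by bifurcation \cite{CCG} and by variational methods \cite{GS}. Solutions close to point vortices have since been obtained in several ways. For patches we refer to \cite{HM,GGS,CQZZp,HW,Cuba}, and for a prescribed rearrangement class with $s\ge1/2$ to \cite{CQZZr}. Ao, D\'avila, del Pino, Musso and Wei \cite{Ao} treated the profiles $\tau_+^p$, $1<p<\frac{1+s}{1-s}$, by a Lyapunov--Schmidt reduction. Cao, Qin, Zhan and Zou \cite{CQZZ} constructed co-rotating polygons and translating pairs for bounded nondecreasing profiles when $1/2\le s<1$. They also pointed out the lack of a uniqueness theory. Cao, Lai and Qin \cite{CLQ} constructed translating pairs for $0<s<1$ with a rescaled profile $f(\ep^{2-2s}\cdot)$. There $f$ is strictly increasing, $\tau^{-1/(1-s)}f(\tau)$ tends to $\infty$ at zero and to $0$ at infinity, and $f\in C^{1-2s}$ if $s<1/2$. They proved uniqueness among energy maximizers for $f=\tau_+^p$, $1<p<\frac1{1-s}$. Another uniqueness result, for circular pairs, is in \cite{CQZZc}.

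Our aim is to determine exactly which monotone profiles give concentrated solutions in the setting of \cite{CQZZ}, for all $0<s<1$, and to study their uniqueness.

Put $V_0(x)=\frac\alpha2|x|^2$ for solutions rotating with angular velocity $\alpha$, and $V_0(x)=-Wx_1$ for solutions travelling with velocity $(0,-W)$. In the moving frame the weak form of \eqref{gsqg} is
\begin{equation}\label{weak}
\int_{\R^2}\omega\,\nabla^\perp(\G\omega+V_0)\cdot\nabla\varphi\,dx=0,\qquad\forall\,\varphi\in C_0^\infty(\R^2).
\end{equation}
For bounded, compactly supported $\omega$ it makes sense when $\nabla\G\omega\in L^1_{loc}$. This is automatic if $s\ge1/2$, and it is the obstacle that excludes $s<1/2$ in \cite{CQZZ}. Throughout the paper $f:\R\to\R$ satisfies
\begin{itemize}
\item[(A)] $f$ is nondecreasing, $f(\tau)=0$ for $\tau\le0$, and $f(\tau)>0$ for $\tau>0$.
\end{itemize}

Let $N\ge2$ and $\kappa_1,\dots,\kappa_N\ne0$. An \emph{equilibrium} is a critical point $Z^*=(z_1^*,\dots,z_N^*)$ of
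\[
H(Z)=\sum_{i<j}\kappa_i\kappa_jG(z_i-z_j)+\sum_i\kappa_iV_0(z_i).
\]
We prescribe a finite, possibly trivial, symmetry group $\mathcal S\subset O(2)$. Each $\gamma\in\mathcal S$ permutes the points, $\gamma z_i^*=z^*_{\gamma i}$, and there is a sign $\chi(\gamma)$ with $\kappa_{\gamma i}=\chi(\gamma)\kappa_i$ and $V_0\circ\gamma=\chi(\gamma)V_0$. Let $\mathbb X=\{Z:z_{\gamma i}=\gamma z_i\text{ for all }\gamma,i\}$. Let $\M$ be the identity component of the group of rigid motions that commute with $\mathcal S$ and change $V_0$ only by a constant. The equilibrium is \emph{nondegenerate} if the kernel of the Hessian of $H|_{\mathbb X}$ at $Z^*$ is the tangent space $\mathbb T$ of the orbit $\M Z^*$. The two basic examples are the following.
\begin{itemize}
\item \emph{The polygon.} Here $\kappa_i=1$, $z_i^*=(\cos\frac{2\pi i}N,\sin\frac{2\pi i}N)$ and
\[
\alpha=c_s(1-s)\sum_{l=1}^{N-1}\Big(2\sin\frac{l\pi}N\Big)^{2s-2}.
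\]
The group $\mathcal S$ is generated by the rotation of angle $2\pi/N$, and $\M=SO(2)$.
\item \emph{The pair.} Here $W>0$, $\kappa_1=-\kappa_2=1$ and $z_1^*=-z_2^*=(d,0)$, where $d^{3-2s}=\frac{\Gamma(2-s)}{4\pi W\Gamma(s)}$. The group $\mathcal S$ is generated by $x\mapsto(-x_1,x_2)$, and $\M$ consists of the vertical translations.
\end{itemize}
Both are nondegenerate. Indeed, modulo $\M$, the function $H|_{\mathbb X}$ has the form $C_1r^{2s-2}+C_2r^2$, respectively $-C_1r^{2s-2}-C_2r$, with $C_1,C_2>0$. They remain nondegenerate if the reflection $x\mapsto(x_1,-x_2)$ is added to $\mathcal S$.

\begin{definition}
Fix a small $\rho>0$ and let $\sigma_i=\operatorname{sign}\kappa_i$. A function $\omega=\sum_i\sigma_i\omega_i\in L^\infty(\R^2)$ is an \emph{$\ep$-solution} if $\nabla\G\omega\in L^1_{loc}$, $\omega\circ\gamma=\chi(\gamma)\omega$ for $\gamma\in\mathcal S$, $\supp\omega_i\subset B_\rho(z_i^*)$, $\int\omega_i=|\kappa_i|$, and
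\begin{equation}\label{eq}
\omega_i=\ep^{-2}f(\psi_i)\ \text{ a.e. in }B_\rho(z_i^*),\qquad\psi_i=\sigma_i(\G\omega+V_0)-\mu_i,
\end{equation}
for some constants $\mu_i$. We write $z_i$ for the centroid of $\omega_i$, $Z=(z_i)$, and $R_i=\max_{\supp\omega_i}|x-z_i|$.
\end{definition}

Note that $\rho$ does not depend on $\ep$, and that no extremal property or closeness to a radial profile is assumed. In the theorems below $\rho\le\rho_0$, where $\rho_0>0$ depends only on $s$ and the equilibrium. Our first result concerns existence.

\begin{theorem}\label{thm1}
Let $0<s<1$, let $f$ satisfy (A), and consider the polygon or the pair.
\begin{itemize}
\item[(i)] If
\begin{equation}\tag{B}
\liminf_{\tau\to\infty}\tau^{-\frac1{1-s}}f(\tau)=0,
\end{equation}
then an $\ep$-solution exists for every sufficiently small $\ep$. If (B) fails, there is none for small $\ep$.
\item[(ii)] Every $\ep$-solution satisfies \eqref{weak}. If $f\in C^\infty(\R)$, it belongs to $C_0^\infty(\R^2)$ and gives a global classical solution of \eqref{gsqg}.
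\item[(iii)] Every $\ep$-solution satisfies, with $C$ independent of $\ep$,
\[
R_i\le C\ep,\qquad B_{R_i-CR_i^{5-2s}}(z_i)\subset\supp\omega_i,\qquad\operatorname{dist}(Z,\M Z^*)\le C\ep^2.
\]
\item[(iv)] If $\sup f=1$ and $r_i=\sqrt{|\kappa_i|/\pi}$, then, as $\ep\to0$,
\[
\frac{R_i}\ep\to r_i,\qquad\ep^2\omega_i(z_i+\ep\,\cdot)\to\one_{B_{r_i}}\text{ in }L^1,\qquad\ep^{2-2s}\mu_i\to\frac{\pi c_s\Gamma(2s)}{\Gamma(1+s)^2}\,r_i^{2s}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For bounded $f$ and $s\ge1/2$ this recovers the two theorems of \cite{CQZZ}, with the angular velocity fixed exactly and with the limit of $\ep^{2-2s}\mu_i$ identified. The nonexistence statement concerns the normalization in \eqref{eq}. For $p>\frac1{1-s}$, the solutions of \cite{Ao} have a coefficient in front of $\tau_+^p$ that tends to zero, and they are not covered here.
\end{remark}

Our second result concerns uniqueness.

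\begin{theorem}\label{thm2}
Let $0<s<1$ and consider the polygon or the pair.
\begin{itemize}
\item[(i)] Suppose that $f$ satisfies (A), is locally Lipschitz on some half-line $[T_0,\infty)$, and
\begin{equation}\tag{C}
\operatorname*{ess\,lim}_{\tau\to\infty}\frac{\tau f'(\tau)}{f(\tau)}=p\in\Big[0,\frac1{1-s}\Big).
\end{equation}
Then, for small $\ep$, the $\ep$-solution is unique up to the motions in $\M$.
\item[(ii)] There are a bounded $f\in C^\infty(\R)$ satisfying (A) and a sequence $\ep_n\to0$ such that, for every $n$, there are two $\ep_n$-solutions with different $L^\infty$ norms.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (C) puts no restriction on $f$ on bounded intervals. It holds for patches, for all eventually constant profiles, for $\arctan\tau_+$ and $\log(1+\tau_+)$, and for every power allowed by (B). Part (ii) shows that uniqueness is false under the hypotheses of \cite{CQZZ} alone.
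\end{remark}

\begin{theorem}\label{thm3}
Theorem \ref{thm1} and Theorem \ref{thm2}(i) hold for every nondegenerate equilibrium, provided that for the existence assertion one of the following holds:
\begin{itemize}
\item[(R1)] every $z_i^*$ is fixed by a reflection in $\mathcal S$;
\item[(R2)] $f$ is locally Lipschitz on some half-line $[T_0,\infty)$.
\end{itemize}
\end{theorem}

We do not know whether the alternative (R1) or (R2) can be dropped for asymmetric configurations.

The method is not variational. It rests on a reflection inequality, valid for all solutions and uniform in $f$, which is an infinitesimal and quantitative form of continuous Steiner symmetrization \cite{Bro,CHVY,GPSY}. This inequality is proved in Section \ref{S2}. Section \ref{S3} combines it with Schauder's theorem to construct solutions. Section \ref{S4} proves uniqueness by comparing level curves, so that $f$ is never differentiated near the free boundary. Section \ref{S5} contains auxiliary results.

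\section{A priori estimates for concentrated vortices}\label{S2}

We write $B_R=B_R(0)$. From now on $Z^*$ is any nondegenerate equilibrium.

\subsection{A reflection inequality}
Let $g\ge0$ be nondecreasing and $V\in C^1(\overline{B_R})$. We consider $\omega\in L^\infty$ such that
\begin{equation}\label{loc}
\omega=g(u)\one_{B_R},\qquad u=\G\omega+V,\qquad\int\omega=\kappa>0,\qquad\nabla\G\omega\in L^1_{loc}.
\end{equation}
Let $k=(2-2s)c_s(2R)^{2s-4}$. Define $\tilde G(z)=G(z)+\frac k2|z|^2$ for $|z|\le2R$, and extend it continuously by a constant. Then $\tilde G$ is radially nonincreasing, $\tilde G-G$ is Lipschitz, and $G\le\tilde G\le2G$ in $B_{2R}$. In $\overline{B_R}$ we have
\[
u=\tilde G*\omega+\Phi,\qquad\nabla\Phi(x)=\nabla V(x)+k\int y\,\omega(y)\,dy-k\kappa x.
\]

\begin{lemma}\label{chord}
Assume \eqref{loc}, and let $|e|=1$, $\lambda\ge0$. Suppose that $\partial_e\Phi$ has negative mean on every segment in $\overline{B_R}$ parallel to $e$, possibly reduced to a point, whose midpoint $c$ satisfies $c\cdot e>\lambda$. Let $\lambda'>\lambda$, and let $x^*$ be the mirror image of $x$ in the line $\{x\cdot e=\lambda'\}$. Then, in $\overline{B_R}\cap\{x\cdot e>\lambda'\}$,
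\[
\omega(x^*)\ge\omega(x)\ \text{ a.e.},\qquad u(x^*)-u(x)\ge\Phi(x^*)-\Phi(x)\ \text{ everywhere}.
\]
\end{lemma}

\begin{proof}
Take $e=(1,0)$. For $t>0$ let $h(t)=\inf\{\tau:g(\tau)>t\}$, and let
\[
S=\{(x,t):x\in B_R,\ 0<t<g(u(x))\}.
\]
For fixed $(x_2,t)$, the section of $S$ is the disjoint union of the components of the open set $\{x_1:x\in B_R,\ u(x)>h(t)\}$ and of single points at which $u=h(t)$. We call these intervals and points \emph{chords}. The midpoint $c(x,t)\in\R$ of the chord through $(x,t)$ is a Borel function on $S$. Set
\[
S^+=\{c>\lambda\},\qquad\omega^+(x)=|\{t:(x,t)\in S^+\}|,\qquad\omega^-=\omega-\omega^+.
\]

The function $u$ is continuous, and it is absolutely continuous on almost every horizontal line. If an interval chord has positive midpoint, its left endpoint lies inside $B_R$. So $u=h(t)$ at the left endpoint, while $u\ge h(t)$ at the right endpoint. On the set of point chords, $\partial_1u=0$ a.e. By Fubini's theorem,
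\begin{equation}\label{c1}
\int\omega^+\partial_1u\,dx\ge0.
\end{equation}

Let $K$ be the convolution of $\tilde G$ with a radially nonincreasing mollifier. It is smooth and radially nonincreasing. By antisymmetry, $\int\omega^+\partial_1K*\omega^+=0$. Let $I$ be a chord in $S^+$ at height $x_2$, and $J$ a chord in $S\setminus S^+$ at height $y_2$. The mean of $\partial_1K(x-y)$ over $I\times J$ is the derivative, at $c_I-c_J>0$, of the convolution of $K(\cdot,x_2-y_2)$ with two centered uniform distributions, which may be Dirac masses. This convolution is even and nonincreasing on $(0,\infty)$. Therefore $\int\omega^+\partial_1K*\omega^-\le0$. Since $\nabla(\tilde G*\omega)\in L^1_{loc}$, we may remove the mollifier and obtain
\[
\int\omega^+\partial_1(\tilde G*\omega)\,dx\le0.
\]
With \eqref{c1}, this gives $\int\omega^+\partial_1\Phi\ge0$. But $\partial_1\Phi$ has negative mean on each chord in $S^+$. Hence $|S^+|=0$.

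Thus almost every $(x,t)\in S$ with $x_1>\lambda'$ lies on an interval chord with midpoint at most $\lambda$, and this chord contains $(x^*,t)$. This proves $\omega(x^*)\ge\omega(x)$. The second inequality follows from
\begin{equation}\label{refl}
\tilde G*\omega(x^*)-\tilde G*\omega(x)=\int_{y_1>\lambda'}\big(\tilde G(x-y)-\tilde G(x^*-y)\big)\big(\omega(y^*)-\omega(y)\big)dy\ge0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{round}
Assume \eqref{loc} and $|\nabla V+k\int y\,\omega\,dy|\le k\kappa\eta$ in $B_R$. Then, for $x,y\in\overline{B_R}$,
\begin{equation}\label{main}
u(y)-u(x)\ge\frac{k\kappa}2\big(|x|^2-|y|^2-2\eta|x-y|\big)
\end{equation}
whenever the right side is positive. For each $t\ge0$, the function $\G(\omega-t)_+$ is nonincreasing along rays in $B_R\setminus B_\eta$. If moreover $g$ satisfies (A), $\eta\le R/16$ and $\supp\omega\not\subset\overline{B_{R/2}}$, then, with $c_0=c_0(s)>0$,
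\begin{equation}\label{size}
u\ge c_0\kappa R^{2s-2}\ \text{ in }B_{R/4},\qquad\pi R^2g(c_0\kappa R^{2s-2})\le16\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{chord} applies with $\lambda=\eta$ in every direction. The choice $e=\frac{x-y}{|x-y|}$, $\lambda'=\frac{|x|^2-|y|^2}{2|x-y|}$ gives \eqref{main}. The function $(\omega-t)_+$ inherits the reflection inequality, so the second claim follows as in \eqref{refl}. Finally, take $x\in\supp\omega$ with $|x|>R/2$, so that $u(x)\ge0$. For $|y|\le R/4$, the right side of \eqref{main} is at least $k\kappa R^2/32=:c_0\kappa R^{2s-2}$. Integrating $\omega$ over $B_{R/4}$ completes the proof.
\end{proof}

The right side of \eqref{main} is positive if $|y|<|x|-2\eta$. It is also positive if $x,y$ lie on the same ray and $\eta\le|y|<|x|$.

\subsection{Two properties of steady vortices}
For a smooth vector field $Y$ put
\[
N_Y(x,y)=\nabla G(x-y)\cdot(Y(x)-Y(y)).
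\]
On bounded sets $|N_Y|\le CG(x-y)$.

\begin{lemma}\label{virial}
Assume \eqref{loc}, where $g$ satisfies (A) and $\supp\omega\subset B_R$. Let $F(\tau)=\int_0^\tau g$. Then $F(u)$ has compact support in $B_R$, $\nabla F(u)=\omega\nabla u$, and
\begin{equation}\label{vir}
\frac12\iint N_Y\,\omega(x)\omega(y)+\int\omega\,Y\cdot\nabla V+\int_{B_R}F(u)\dv Y=0.
\end{equation}
\end{lemma}

\begin{proof}
In $B_R\setminus\supp\omega$ we have $u\le0$. The chain rule holds because $F$ is locally Lipschitz and is differentiable outside a countable set, on whose preimage $\nabla u=0$ a.e. Multiply it by $Y$ and integrate. In the term $\int\omega Y\cdot\nabla\G\omega$, replace $G$ by a radial mollification $G_\delta$ and symmetrize. Then let $\delta\to0$, using $|z||\nabla G_\delta(z)|\le CG(z)$.
\end{proof}

Let $d_0=\frac14\min_{i\ne j}|z_i^*-z_j^*|$. For functions $\omega_j\ge0$ of mass $|\kappa_j|$ supported in $B_{d_0}(z_j^*)$, set
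\[
V_i=\sigma_i\Big(V_0+\sum_{j\ne i}\sigma_j\G\omega_j\Big),\qquad\F_i=\int\omega_i\nabla V_i,\qquad\F=(\F_i).
\]
Then $\psi_i=\G\omega_i+V_i-\mu_i$. The $V_i$ are bounded in $C^3(B_{d_0}(z_i^*))$ by a constant depending only on $s$ and the equilibrium.

\begin{lemma}\label{ext}
There is $\rho_1\in(0,d_0/2)$, depending only on $s$ and the equilibrium, with the following property. If $|z-z_i^*|<\rho_1$, $\supp\omega_i\subset\overline{B_r(z)}$ and $\psi_i\le0$ on $\partial B_r(z)$, then $\psi_i<0$ for $r<|x-z|<\rho_1$.
\end{lemma}

\begin{proof}
Take $z$ as the origin. For $|y|\le|x|$ we have $2x\cdot(x-y)\ge|x-y|^2$, so $x\cdot\nabla G(x-y)\le-(1-s)G(x-y)$. Hence, for $r<|x|<\rho_1$ with $\rho_1$ small,
\[
x\cdot\nabla\psi_i\le-(1-s)c_s|\kappa_i|(2|x|)^{2s-2}+C|x|<0.\qedhere
\]
\end{proof}

\subsection{Size and location of the vortices}
Let $\mathbb Y$ be the orthogonal complement of $\mathbb T$ in $\mathbb X$, and $\Pi$ the orthogonal projection onto $\mathbb Y$. By nondegeneracy, $\mathcal H=\Pi D^2H(Z^*)|_{\mathbb Y}$ is invertible.

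\begin{lemma}\label{apr}
If $\rho$ is small, independently of $f$ and $\ep$, then every $\ep$-solution has the following properties, with $C$ independent of $f$ and $\ep$.
\begin{itemize}
\item[(a)] Equation \eqref{eq} holds in $B_{\rho_1}(z_i^*)$, and $\F=0$.
\item[(b)] For $R_i\le R\le2\rho$, Lemma \ref{round} applies to $\omega_i$ in $B_R(z_i)$, with $\eta=CR^{5-2s}\le R/32$.
\item[(c)] The number $\tau_i=c_0|\kappa_i|R_i^{2s-2}$ is at least $2$, and $\psi_i\ge\tau_i$ in $B_{R_i/4}(z_i)$. Moreover,
\begin{equation}\label{crit}
R_i^2f(\tau_i)\le C\ep^2,\qquad\text{and hence}\qquad R_i\le C\ep/\sqrt{f(2)}.
\end{equation}
\item[(d)] After a motion in $\M$ we have $Z-Z^*\in\mathbb Y$ and $|Z-Z^*|\le C\max_iR_i^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{ext} and from \eqref{vir} with constant $Y$. Since $\F_i=0$, we have $|\nabla V_i|\le CR$ in $B_R(z_i)$. As $z_i$ is the centroid, this gives (b). Part (c) is \eqref{size} with $R=R_i\le2\rho$.

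For (d), move the point of $\M Z^*$ nearest to $Z$ to $Z^*$. Then $Z-Z^*\in\mathbb Y$ and $|Z-Z^*|\le\sqrt N\rho$. Taylor expansion about the centroids gives $0=\F=\nabla H(Z)+O(\max R_i^2)$. The invertibility of $\mathcal H$ gives the claim.
\end{proof}

By (a), the motion in (d) produces an $\ep$-solution with $\rho$ replaced by $C\rho$. We call it \emph{normalized}. We take $\rho_0$ so small that Lemma \ref{apr} also applies to it.

\section{Construction of co-rotating and translating vortices}\label{S3}

\subsection{The regularized problem}

\begin{lemma}\label{fix}
There is $C_\rho$ with the following property. If $g$ is smooth and bounded, satisfies (A), and $g(2)\ge C_\rho$, then there is a solution of \eqref{eq} with $\ep^{-2}f$ replaced by $g$. It has all the other properties of an $\ep$-solution, and its components are supported in $\overline{B_{\rho/2}(z_i^*)}$.
\end{lemma}

\begin{proof}
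Fix $\delta\le\rho/4$ so small that
\[
|Z-Z^*-\mathcal H^{-1}\Pi\nabla H(Z)|\le\delta/2\quad\text{on }D=\{Z\in Z^*+\mathbb Y:|Z-Z^*|\le\delta\}.
\]
Then fix $R\le\delta$, small as required below, independently of $g$. Choose $C_\rho$ with $\pi R^2C_\rho>16\max|\kappa_i|$.

Let $\mathcal K$ be the set of $(Z,\xi_1,\dots,\xi_N)$ such that $Z\in D$, $\xi_i\in L^\infty(B_R)$, $0\le\xi_i\le\sup g$, $\int\xi_i=|\kappa_i|$ and $\xi_{\gamma i}\circ\gamma=\xi_i$. It is nonempty, convex and weak-star compact. Given an element of $\mathcal K$, put $\omega_i=\xi_i(\cdot-z_i)$ and
\[
q_i=k\int y\,\xi_i(y)\,dy,\qquad u_i(x)=\G\xi_i(x)+V_i(z_i+x)-q_i\cdot x.
\]
In this proof $z_i$ is the center of the ball, and $\hat z_i$ denotes the centroid of $\omega_i$. Define a map by
\begin{equation}\label{map}
Z\mapsto Z-\mathcal H^{-1}\Pi\F,\qquad\xi_i\mapsto g(u_i-\mu_i)\one_{B_R},
\end{equation}
where $\mu_i\in[\min u_i-2,\max u_i]$ is chosen to give the mass $|\kappa_i|$. By monotonicity, the resulting function does not depend on the choice of $\mu_i$. Weak-star convergence in $\mathcal K$ implies uniform convergence of the $u_i$, so the map is continuous. It respects the symmetries, and $\F\in\mathbb X$. Since $\F=\nabla H(Z)+O(R)$, it maps $\mathcal K$ into itself for small $R$. By the Schauder--Tychonoff theorem it has a fixed point. At this point $\Pi\F=0$, so $\F\in\mathbb T$.

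Lemma \ref{bv} shows that $\nabla\G\xi_i\in L^1_{loc}$. Thanks to the term $-q_i\cdot x$, Lemma \ref{round} applies with
\[
\eta=\frac{\|\nabla V_i\|_\infty}{k|\kappa_i|}=O(R^{4-2s}).
\]
For small $R$ we have $\eta\le R/16$ and $c_0|\kappa_i|R^{2s-2}\ge2$. Then \eqref{size} contradicts the choice of $C_\rho$, unless $\supp\xi_i\subset\overline{B_{R/2}}$.

It remains to show that $q_i=0$. If $Y$ is an infinitesimal rigid motion, then $N_Y=0$ and $\dv Y=0$. So \eqref{vir} gives $\int\omega_iY\cdot(\nabla V_i-q_i)=0$. Constant fields give $\F_i=|\kappa_i|q_i$. Since $Y$ is affine, it follows that
\[
\int\omega_iY\cdot\nabla V_i=\F_i\cdot Y(\hat z_i).
\]
Now let $Y$ belong to the Lie algebra of $\M$, so that $Y\cdot\nabla V_0$ is a constant $c_Y$. Sum over $i$. The mutual interactions cancel, and
\[
\sum_i\F_i\cdot Y(\hat z_i)=c_Y\sum_i\kappa_i=\sum_i\nabla_{z_i}H(Z^*)\cdot Y(z_i^*)=0.
\]
As $\F\in\mathbb T$, we can choose $Y$ with $Y(z_i^*)=\F_i$ and $|\nabla Y|\le C|\F|$. We obtain $|\F|^2\le C\rho|\F|^2$. Hence $\F=0$ and $q_i=0$. Finally, Lemma \ref{ext} extends the equation from $B_R(z_i)$ to $B_\rho(z_i^*)$.
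\end{proof}

If $g$ is smooth, every bounded solution with support inside the balls $B_\rho(z_i^*)$ belongs to $C_0^\infty$. This follows by iterating the H\"older estimates for $\G$; see \cite[Propositions 2.8 and 2.9]{Sil}.

\subsection{Passage to the limit}

\begin{lemma}\label{exist}
Assume (A), (B), and either (R1) or (R2). Then an $\ep$-solution exists for every small $\ep$.
\end{lemma}

\begin{proof}
Fix a small $\ep$, and let $T\ge2$ be chosen below. Let $\varrho$ be a smooth probability density, positive on $(0,1)$ and zero elsewhere. The functions
\[
g_n(\tau)=\ep^{-2}\int\min\{f(\tau-t/n),f(T)\}\varrho(t)\,dt
\]
are smooth, satisfy (A), and have $g_n(2)\ge\ep^{-2}f(1)$. Let $\omega^n$ be the solutions given by Lemma \ref{fix}. By Lemma \ref{apr}, $R_i^n\le C\ep$ with $C$ independent of $n$ and $T$. Since $\psi_i^n$ vanishes somewhere in $B_\rho(z_i^*)$, we have in that ball
\[
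\psi_i^n\le\|\G\omega_i^n\|_\infty+C\le C\|\omega_i^n\|_\infty^{1-s}+C\le C(\ep^{-2}f(T))^{1-s}+C.
\]
By (B), we can fix $T$ so that the right side is less than $T-1$. The truncation is then inactive.

Along a subsequence, $\omega^n\to\omega$ weak-star, the $\mu_i^n$ converge, and $\psi_i^n\to\psi_i$ locally uniformly. Also $z_i^n\to z_i$, and $R_i^n$ tends to some $\bar R_i$, which is positive because the $\omega^n$ are uniformly bounded. It suffices to prove that $\nabla\G\omega_i\in L^1_{loc}$, and that $\{\psi_i=h\}$ is a null set whenever $f$ jumps at $h$.

\emph{Case (R1).} Choose coordinates centered at $z_i^n$ in which the mirror is $\{x_2=0\}$, and take $R=2\rho$. The function $\Phi$ is even in $x_2$, and $\partial_2^2\Phi\le-k|\kappa_i|/2$ if $\rho_0$ is small. Lemma \ref{chord} therefore applies with $e=(0,1)$ and $\lambda=0$. It gives
\[
\psi_i^n(x_1,y_2)-\psi_i^n(x_1,x_2)\ge\tfrac14k|\kappa_i|(x_2^2-y_2^2),\qquad0\le y_2<x_2.
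\]
This inequality passes to the limit, so all level sets of $\psi_i$ in $B_\rho(z_i^*)$ are null.

If $s\ge1/2$, then $\nabla\G\omega_i\in L^2$ by Plancherel's theorem. If $s<1/2$, Lemma \ref{mirror} gives $\|\omega_i(\cdot+h)-\omega_i\|_1\le C|h|^{1-s}$ for $|h|\le1$. Hence
\[
\nabla\G\omega_i=\int\nabla G(h)\big(\omega_i(\cdot-h)-\omega_i\big)dh
\]
converges absolutely in $L^1(\R^2)$.

\emph{Case (R2).} By Lemma \ref{apr}(c), $\psi_i>T_0$ in $B_{\bar R_i/4}(z_i)$ if $\ep$ is small, so $f$ is Lipschitz on the values taken there. By Lemma \ref{ext}, $\psi_i<0$ in $B_\rho(z_i^*)\setminus\overline{B_{\bar R_i}(z_i)}$. Inequality \eqref{main} passes to the limit in $B_{2\bar R_i}(z_i)$, with $\eta\le\bar R_i/16$. Thus, near each point with $\bar R_i/8<|x-z_i|<2\bar R_i$, the function $\psi_i$ is strictly monotone in two independent directions. In this annulus its level sets are null, and $f(\psi_i)\in BV_{loc}$. Therefore \eqref{eq} holds, and $\omega_i$ satisfies the hypothesis of Lemma \ref{bv}.
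\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1} and of its extension in Theorem \ref{thm3}.}
Existence is Lemma \ref{exist}. For the polygon and the pair, add $x\mapsto(x_1,-x_2)$ to $\mathcal S$, so that (R1) holds. If (B) fails, then $f(\tau)\ge c\tau^{1/(1-s)}$ for $\tau\ge2$, and \eqref{crit} bounds $\ep$ from below. This proves (i).

By Lemma \ref{virial}, $\omega\nabla(\G\omega+V_0)$ is the gradient of a compactly supported function. This gives \eqref{weak}, and smoothness was noted after Lemma \ref{fix}.

There is a point $x\in\supp\omega_i$ with $|x-z_i|=R_i$, and $\psi_i(x)=0$. By \eqref{main} with $R=R_i$, we have $\psi_i>0$ in $B_{R_i-2\eta}(z_i)$. Together with Lemma \ref{apr}, this proves (iii).

The same inequality shows that $\psi_i\to\infty$ uniformly in $B_{\theta R_i}(z_i)$ for each $\theta<1$. If $\sup f=1$, the mass constraint then gives the first two limits in (iv). Evaluating at $x$, we find
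\[
\ep^{2-2s}\mu_i\to r_i^{2s}\,\G\one_{B_1}(1,0)=r_i^{2s}\,\frac{c_s}{2s}\int_0^\pi(2\sin\varphi)^{2s}d\varphi,
\]
which is the stated value. \qed

\section{Uniqueness of concentrated vortices}\label{S4}

\subsection{Rescaling}
Assume the hypotheses of Theorem \ref{thm2}(i). The logarithmic derivative of $r^2f(r^{2s-2})$ with respect to $\log r$ tends to $2-(2-2s)p>0$ as $r\to0$. So we may define $r_\ep\to0$ by $r_\ep^2f(r_\ep^{2s-2})=\ep^2$, and \eqref{crit} gives $R_i\le Cr_\ep$. For a component of an $\ep$-solution set
\[
\zeta(x)=r_\ep^2\,\omega_i(z_i+r_\ep x),\quad V(x)=r_\ep^{2-2s}\big(V_i(z_i+r_\ep x)-\mu_i\big),\quad g(\tau)=\frac{f(r_\ep^{2s-2}\tau)}{f(r_\ep^{2s-2})}.
\]
Then \eqref{loc} holds for $\zeta$ in a fixed ball $B=B_\Lambda$, and
\[
\supp\zeta\subset B_{\Lambda/2},\qquad\int x\,\zeta=0,\qquad\|\nabla V\|_{L^\infty(B)}\to0.
\]
Hence Lemma \ref{round} applies in $B$ with $\eta\to0$. By (C), $g\to\tau^p$ and $g'\to p\tau^{p-1}$ uniformly on compact subsets of $(0,\infty)$. Also $g(\tau)\le\tau^{p'}$ for $\tau\ge1$ and small $\ep$, with some $p'<\frac1{1-s}$. Since $u\le C\|\zeta\|_\infty^{1-s}+o(1)$, it follows that $\zeta$, $u$ and $V$ are bounded uniformly in $\ep$.

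\subsection{A stability estimate}

\begin{lemma}\label{stab}
For small $\ep$, the rescaled $i$-th components of any two $\ep$-solutions satisfy
\[
\|\zeta^1-\zeta^0\|_1\le C\|\nabla(V^1-V^0)\|_{L^\infty(B)}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\ep_n\to0$ and pairs $\zeta_n^0,\zeta_n^1$ with
\[
d_n=\|\zeta_n^1-\zeta_n^0\|_1>0,\qquad\|\nabla(V_n^1-V_n^0)\|_\infty=o(d_n).
\]
We pass to subsequences freely.

\emph{Step 1. The common limit.} The functions $u_n^j$ converge uniformly in $\overline B$ to some $U^j$. By \eqref{main}, $U^j$ is radial and strictly decreasing. So $\zeta_n^j\to\zeta^j=(U^j)^p\one_{\{U^j>0\}}$ a.e., and $U^j-\G\zeta^j$ is constant. If $p=0$, the mass determines $\zeta^j$. If $p>0$, identity \eqref{vir} passes to the limit, and Lemma \ref{radial}(a) gives $\zeta^0=\zeta^1$. In both cases there is a common limit $(\zeta,U)$, with $\{U>0\}=B_{R_0}$ and $R_0\le\Lambda/2$.

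\emph{Step 2. Interior estimates.} Put
\[
\xi_n=\frac{\zeta_n^1-\zeta_n^0}{d_n},\qquad w_n=\frac{u_n^1-u_n^0}{d_n}=\G\xi_n+c_n+o(1),
\]
where $c_n$ is a constant and $o(1)$ is uniform in $B$. With $F_n(\tau)=\int_0^\tau g_n$, convexity gives
\[
F_n(u_n^1)-F_n(u_n^0)=d_n\tilde\zeta_nw_n,
\]
where $\tilde\zeta_n$ lies between $\zeta_n^0$ and $\zeta_n^1$. Subtract the identities \eqref{vir} for $j=0,1$ and divide by $d_n$:
\begin{equation}\label{dvir}
\frac12\iint N_Y\,(\zeta_n^0+\zeta_n^1)(x)\,\xi_n(y)+\int\tilde\zeta_nw_n\dv Y=o(1).
\end{equation}
The double integral is bounded, and so is $\int\tilde\zeta_n\G\xi_n$. Taking $Y=x$ therefore shows that $c_n$ is bounded. In particular, $w_n$ is bounded in $L^q(B)$ for some $q>1$.

On compact subsets of $B_{R_0}$ we have $\xi_n=(pU^{p-1}+o(1))w_n$. By Young's inequality and $\|\xi_n\|_1=1$, a local $L^q$ bound for $\xi_n$ in $B_{R_0}$ gives a local $L^{\tilde q}$ bound for $w_n$, where $1/\tilde q=(1/q-s/2)_+$. After finitely many iterations, $\xi_n$ is locally bounded and $\G\xi_n$ is locally equicontinuous in $B_{R_0}$. Thus $w_n\to w$ and $\xi_n\to pU^{p-1}w$ locally uniformly in $B_{R_0}$. Moreover, $\xi_n$ converges weakly to a measure $\xi$ on $\overline B$, with
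\[
\int d\xi=0,\qquad\int x\,d\xi=0.
\]
Let $m_0=\sup_{B_{R_0/2}}|\xi|$.

\emph{Step 3. An inequality for level curves.} Fix $r_*<R_0/4$, and let $t_n=g_n(U(r_*))$. Then $t_n\to t_*=U(r_*)^p$. Split
\[
\zeta_n^j=\min(\zeta_n^j,t_n)+(\zeta_n^j-t_n)_+=:\zeta^j_{out}+\zeta^j_{in},
\]
and correspondingly $\xi_n=\xi_n^{out}+\xi_n^{in}$. For large $n$ we have $|\xi_n^{in}|\le|\xi_n|\one_{B_{2r_*}}$. Hence
\begin{equation}\label{in}
\|\G\xi_n^{in}\|_\infty+\|\xi_n^{in}\|_1\le Cm_0r_*^{2s}+o(1),
\end{equation}
with $C$ independent of $r_*$.

For $0<t<t_n$ let $h_n(t)=\inf\{\tau:g_n(\tau)>t\}\in[0,U(r_*)]$. By \eqref{main}, the set $\{u_n^j=h_n(t)\}$ is a curve
\[
x^j(t,\theta)=\sqrt{2a^j(t,\theta)}\,e^{\mathrm i\theta},
\]
and it encloses $\{\zeta_n^j>t\}$ up to a null set. Define $r_n(t)\in[r_*,R_0]$ by $U(r_n(t))=h_n(t)$. Then $|x^j|-r_n(t)\to0$ uniformly. For $0<t<t_*$ we have $r_n(t)\to r(t)$, where $r(t)=R_0$ if $p=0$ and $\zeta(r(t))=t$ if $p>0$.

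Put $\phi_n=(a^1-a^0)/d_n$. Integrals and norms of $\phi_n$ refer to $dt\,d\theta$ on $(0,t_n)\times(-\pi,\pi)$. Since $dx=da\,d\theta$,
\[
\|\phi_n\|_1=\|\xi_n^{out}\|_1\le1,\qquad\int\phi_n=-\int\xi_n^{in}.
\]
For a radial kernel $K$ define
\[
J_n[K]=\frac1{d_n}\int\big(K*\zeta^0_{out}(x^0)-K*\zeta^1_{out}(x^1)\big)\phi_n.
\]
The identity $u_n^0(x^0)=u_n^1(x^1)$ reads
\begin{align*}
\G\zeta^0_{out}(x^0)-\G\zeta^1_{out}(x^1)={}&\big[\G\zeta^0_{in}(x^1)-\G\zeta^0_{in}(x^0)\big]+\big[V_n^0(x^1)-V_n^0(x^0)\big]\\
&+d_n\big[\G\xi_n^{in}(x^1)+c_n+o(1)\big].
\end{align*}
By Lemma \ref{round}, the product of the first bracket with $\phi_n$ is nonpositive. The second bracket is $o(d_n)|\phi_n|$. Using \eqref{in}, we obtain
\begin{equation}\label{J}
J_n[G]\le o(1)\|\phi_n\|_2^2+Cm_0r_*^{2s}+o(1).
\end{equation}

To bound $J_n$ from below, write $G=G_M+G^M$ with $M\ge1$, where
\[
G_M(z)=\frac{c_s}{\Gamma(1-s)}\int_0^M\tau^{-s}e^{-\tau|z|^2}d\tau.
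\]
Both kernels are positive and radially decreasing, $G_M$ is smooth, and $\|G^M\|_1=CM^{-s}$. For either kernel $K$ let
\[
\Psi(a,b,\theta)=\int_0^bK\big(\sqrt{2a}-\sqrt{2b'}e^{\mathrm i\theta}\big)db'.
\]
Primes on $\phi_n$ and $a^j$ will denote evaluation at $(t',\theta')$. Then
\[
K*\zeta_{out}^j(x^j)=\int\Psi(a^j,a^{j\prime},\theta-\theta')\,dt'd\theta'.
\]
Let $a=(1-\lambda)a^0+\lambda a^1$ and $b=a'$. For $\theta\ne\theta'$, the integrand of $J_n[K]$ with respect to $dt\,d\theta\,dt'd\theta'$ is
\begin{equation}\label{integrand}
-\int_0^1\big(\Psi_a\phi_n^2+\Psi_b\phi_n\phi_n'\big)d\lambda.
\end{equation}

First take $K=G^M$. Since $K$ is decreasing, $\Psi(la,lb,\theta)\le l\Psi(a,b,\theta)$ for $l\ge1$. Hence $a\Psi_a+b\Psi_b\le\Psi$, and
\[
\Psi_a\phi_n^2+\Psi_b\phi_n\phi_n'\le\frac\Psi a\phi_n^2-\Psi_b\Big(\frac ba\phi_n^2-\phi_n\phi_n'\Big).
\]
The kernel $\Psi_b\ge0$ is symmetric in the two sets of variables. After symmetrization, the last bracket becomes the square $\frac{ab}2(\phi_n/a-\phi_n'/b)^2$. For $r\ge r_*/2$ and $|\theta|\le\pi$ we have $|r-r'e^{\mathrm i\theta}|\ge c(r_*)(|r-r'|+|\theta|)$. It follows that $\int\sup_{a,b}\Psi\,d\theta\le C(r_*)\|G^M\|_1$, with the supremum over the values that occur. Thus
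\begin{equation}\label{short}
J_n[G^M]\ge-C(r_*)M^{-s}\|\phi_n\|_2^2.
\end{equation}

Now take $K=G_M$. In \eqref{integrand} we may replace $a,b$ by $r_n(t)^2/2$, $r_n(t')^2/2$, with a total error $o(1)\|\phi_n\|_2^2$. Set
\begin{align*}
\beta_l^M(r,r')&=\int_{-\pi}^\pi G_M(r-r'e^{\mathrm i\theta})\cos l\theta\,d\theta\\
&=\frac{2\pi c_s}{\Gamma(1-s)}\int_0^M\tau^{-s}e^{-\tau(r^2+r'^2)}I_l(2\tau rr')\,d\tau.
\end{align*}
The modified Bessel functions satisfy $I_1>I_2>\dots>0$ on $(0,\infty)$ \cite[\S10.37]{NIST}. By the divergence theorem, $\partial_r(G_M*\one_{B_{r'}})(r)=-r'\beta_1^M(r,r')$. Therefore $J_n[G_M]=Q_n(\phi_n)+o(1)\|\phi_n\|_2^2$, where
\begin{gather*}
Q_n(\phi)=\int D_n(t)\phi^2-\iint G_M\big(r_n(t)e^{\mathrm i\theta}-r_n(t')e^{\mathrm i\theta'}\big)\phi\phi',\\
D_n(t)=\int_0^{t_n}\frac{r_n(t')}{r_n(t)}\beta_1^M(r_n(t),r_n(t'))\,dt'\ge c_*>0.
\end{gather*}
The constant $c_*$ depends on $r_*$, but not on $n$ or $M$. Combining this with \eqref{J} and \eqref{short} gives
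\begin{equation}\label{key}
Q_n(\phi_n)\le\big(C(r_*)M^{-s}+o(1)\big)\|\phi_n\|_2^2+Cm_0r_*^{2s}+o(1).
\end{equation}

\emph{Step 4. The limit of the level curves.} Choose $M$ with $C(r_*)M^{-s}\le c_*/2$. The double integral in $Q_n(\phi_n)$ is bounded, because $\|\phi_n\|_1\le1$. So \eqref{key} bounds $\|\phi_n\|_2$. Extending by zero in $t$, we have $\phi_n\rightharpoonup\phi$ in $L^2$.

Only the domain of $\phi_n$ depends on $r_*$. A diagonal argument as $r_*\to0$ therefore defines $\phi$ for $0<t<\zeta(0)$, with $\|\phi\|_1\le1$. By \eqref{in}, $\xi$ is the image of $\phi\,dt\,d\theta$ under $(t,\theta)\mapsto r(t)e^{\mathrm i\theta}$.

Write $\phi=r(t)\sum_{l\in\mathbb Z}y_l(t)e^{\mathrm il\theta}$. For each $r_*$ and $M$, weak lower semicontinuity in \eqref{key} yields
\begin{equation}\label{Q}
2\pi\sum_l\int_0^{t_*}\!\!\int_0^{t_*}rr'\Big(\beta_1^M\frac{|y_l|^2+|y_l'|^2}2-\beta^M_{|l|}\operatorname{Re}y_l\overline{y_l'}\Big)dt\,dt'\le C(r_*)M^{-s}+Cm_0r_*^{2s}.
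\end{equation}
Here primes denote evaluation at $t'$.

\emph{Step 5. The radial mode.} If $p=0$, then $r(t)\equiv R_0$, $t_*=1$, and $\int y_0\,dt=0$ because $\xi$ has zero mass.

If $p>0$, then $r(t)$ is a homeomorphism of $(0,\zeta(0))$ onto $(0,R_0)$. So $\xi$ is an integrable function, continuous in $B_{R_0}$. By the Cauchy--Schwarz inequality, $\int_{\{\zeta<t\}}|\xi|\le C\sqrt t$. In \eqref{dvir}, the functions $\int N_Y(x,\cdot)\zeta_n^j(x)dx$ converge uniformly. By the $L^q$ bound of Step 2, $\tilde\zeta_nw_n\to\zeta w=U\xi/p$ in $L^1$. Hence
\begin{equation}\label{lin}
\iint N_Y\,\zeta(x)\xi(y)+\frac1p\int U\xi\dv Y=0.
\end{equation}
Lemma \ref{radial}(b) shows that the angular mean of $\xi$ vanishes, that is, $y_0=0$.

In both cases $\xi$ has zero angular mean. The part of \eqref{Q} containing $\beta_0^M$ vanishes, so the term $l=0$ is nonnegative.

\emph{Step 6. The other modes.} For $l\ne0$, the bracket in \eqref{Q} equals
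\[
\tfrac12\beta^M_{|l|}|y_l-y_l'|^2+\tfrac12\big(\beta_1^M-\beta^M_{|l|}\big)\big(|y_l|^2+|y_l'|^2\big).
\]
We have $\beta_1^M\ge\beta_1^1>0$, and $\beta_1^M-\beta^M_{|l|}\ge\beta_1^1-\beta_2^1>0$ for $|l|\ge2$. Let $M\to\infty$ and then $r_*\to0$. We find that $y_l=0$ for $|l|\ge2$ and that $y_{\pm1}$ are constant. Since $\int x\,d\xi=0$, also $y_{\pm1}=0$. Thus $\xi=0$ and $m_0=0$.

Return to \eqref{key}, with $r_*$ and $M$ fixed as at the start of Step 4. The double integral in $Q_n(\phi_n)$ now tends to zero, so $\|\phi_n\|_2\to0$. By \eqref{in},
\[
1=\|\xi_n\|_1\le\|\phi_n\|_1+\|\xi_n^{in}\|_1\to0.
\]
This contradiction proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}(i) and of its extension in Theorem \ref{thm3}.}
Condition (C) implies (B), so solutions exist. Consider two normalized $\ep$-solutions, with centroids $Z^j$ and rescaled components $\zeta_i^j$. Let
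\[
\Delta_1=|Z^1-Z^0|,\qquad\Delta_2=\sum_i\|\zeta_i^1-\zeta_i^0\|_1.
\]
The expression
\[
\nabla V_i(z_i+r_\ep x)=\sigma_i\nabla V_0(z_i+r_\ep x)+\sum_{l\ne i}\sigma_i\sigma_l\int\nabla G\big(z_i-z_l+r_\ep(x-y)\big)\zeta_l(y)\,dy
\]
is Lipschitz in $(Z,\zeta)\in\R^{2N}\times L^1$, uniformly in $\ep$ and $x\in B$. Lemma \ref{stab} thus gives
\[
\Delta_2\le Cr_\ep^{3-2s}(\Delta_1+\Delta_2).
\]
The force $\F(Z,\zeta)$ is also Lipschitz in $\zeta$. It vanishes at both solutions, and $D_Z\F=D^2H(Z^*)+o(1)$ on the segment joining $Z^0$ and $Z^1$. Since $Z^1-Z^0\in\mathbb Y$, we get $\Delta_1\le C\Delta_2$. Hence $\Delta_1=\Delta_2=0$ for small $\ep$. \qed

\subsection{Failure of uniqueness}
The idea is that a small step in $f$, placed slightly above the maximum of $\psi_i$, can sustain a second solution.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}(ii).}
All components are congruent and have mass $1$. Fix a smooth $f_1$ satisfying (A) and equal to $1$ on $[1,\infty)$. Suppose that a smooth $f_n\ge f_1$ satisfying (A) has been defined, and that it equals a constant $L$ near infinity. Let $j=2^{-n}$ and $0<\sigma<1$. In \eqref{map}, replace the second formula by
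\[
\xi_i\mapsto\ep^{-2}\big[f_n(u_i-\mu)+jf_1(u_i-\mu')\big]\one_{B_R},
\]
where $\mu$ and $\mu'$ give the two summands the masses $1-\sigma$ and $\sigma$. Use the upper bound $\ep^{-2}(L+j)$ in the definition of $\mathcal K$. A fixed point has the form $g(u_i-\min(\mu,\mu'))\one_{B_R}$, where $g$ is smooth, satisfies (A), and $g\ge\ep^{-2}jf_1$. So the rest of the proof of Lemma \ref{fix} applies for small $\ep$. It gives a solution $\hat\omega_\ep$, and $R_i\le C\ep$ by Lemma \ref{apr}.

Rescale by $\ep$ about the centroid. As in Step 1 above, the potentials converge to a strictly decreasing radial function. Therefore the two summands converge to $L\one_{B_{r_1}}$ and $j\one_{B_{r_2}}$, where $\pi Lr_1^2=1-\sigma$ and $\pi jr_2^2=\sigma$. With $U_\sigma=\G(L\one_{B_{r_1}}+j\one_{B_{r_2}})$, we get
\[
\ep^{2-2s}(\mu'-\mu)\to U_\sigma(r_2)-U_\sigma(r_1)=E_0+c\,\sigma^s+O(\sigma).
\]
Here $c>0$ and $E_0=U_0(0)-U_0((\pi L)^{-1/2})>0$. For the $\ep$-solution $\omega_\ep$ with profile $f_n$, Theorem \ref{thm1}(iv) gives $\ep^{2-2s}\max\psi_i\to E_0$.

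Fix $\sigma$ so small that the first limit exceeds $E_0$. Then choose $\ep_n<1/n$ so small that $h_n=\mu'-\mu>n$ and $f_n(h_n)=L$. We also require that $h_n$ exceed $\max\psi_i$ for $\omega_{\ep_n}$ and for all solutions selected at earlier stages. Set
\[
f_{n+1}=f_n+jf_1(\cdot-h_n).
\]
Both $\omega_{\ep_n}$ and $\hat\omega_{\ep_n}$ are $\ep_n$-solutions for $f_{n+1}$, and
\[
\|\omega_{\ep_n}\|_\infty\le L\ep_n^{-2}<\|\hat\omega_{\ep_n}\|_\infty.
\]
Later modifications do not affect them. The limit $f=\lim f_n\le2$ is smooth and has the required properties. \qed

\section{Auxiliary results}\label{S5}

We prove here three lemmas used above. Write $\delta_h\omega=\omega(\cdot+h)-\omega$.

\begin{lemma}\label{bv}
Let $\omega\in L^\infty$ have compact support, and let $B$ be a ball. Suppose that
\[
\|\delta_h\omega\|_1\le C|h|+C\|\delta_h\G\omega\|_{L^1(B)}
\]
for small $h$. Then $\omega\in BV$ and $\nabla\G\omega\in L^1_{loc}$.
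\end{lemma}

\begin{proof}
Write $G=(G-M)_++\min(G,M)$. For large $M$, the first kernel has $L^1$ norm at most $1/(2C)$, and the second is Lipschitz. Absorbing the first contribution gives $\|\delta_h\omega\|_1\le C'|h|$. Then $\nabla\G\omega=G*D\omega\in L^1_{loc}$.
\end{proof}

The next lemma adapts the idea of Cinti, Serra and Valdinoci \cite{CSV} that stability yields $BV$ bounds in nonlocal problems.

\begin{lemma}\label{mirror}
Let $s<1/2$. Assume \eqref{loc}, where $g$ is smooth and satisfies (A), and $\omega$ is smooth, even in $x_2$ and supported in $\overline{B_{R/2}}$. Suppose that $\partial_2\omega\le0$ and $\partial_2\Phi<0$ for $x_2>0$. Then
\[
\|\delta_h\omega\|_1\le C|h|^{1-s}\qquad\text{for }|h|\le1,
\]
where $C$ depends only on $s$, $R$ and upper bounds for $\|\omega\|_\infty$ and $\|\nabla\Phi\|_\infty$.
\end{lemma}

\begin{proof}
Let $q=g'(u)\one_{B_R}$, $v=-\partial_2u$ and $\bar y=(y_1,-y_2)$. In the upper half-disc the kernel $K(x,y)=\tilde G(x-y)-\tilde G(x-\bar y)$ is nonnegative, and
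\[
v(x)>\int_{y_2>0}K(x,y)\,q(y)v(y)\,dy\ge0.
\]
Use $2w(x)w(y)\le w(x)^2\frac{v(y)}{v(x)}+w(y)^2\frac{v(x)}{v(y)}$. For bounded $w$ with compact support in the upper half-disc, we obtain
\begin{equation}\label{st}
\iint K(x,y)\,(qw)(x)\,(qw)(y)\le\int qw^2.
\end{equation}

Let $x^0\in\overline{B_{R/2}}$ have height $\ell>0$. Let $r=\theta\ell$, where $\theta<1/2$ is fixed with $(2\theta)^{2s-2}\ge4$. Take a cutoff $0\le\varphi\le1$ supported in $B_r(x^0)$, equal to $1$ in $B_{r/2}(x^0)$, with $|\nabla\varphi|\le C/r$. Put $\nu=\varphi\,\partial_1\omega$ and $A=\|\nu\|_1$. For $x\in B_r(x^0)$, an integration by parts gives
\[
\varphi\,\partial_1u-\tilde G*\nu=\varphi\,\partial_1\Phi+\int\tilde G(x-y)(\varphi(x)-\varphi(y))\,\partial_1\omega(y)\,dy=O(r^{2s-1}).
\]
Inserting $w=\varphi|\partial_1u|$ in \eqref{st}, we get
\[
\iint\tilde G(x-y)\big(|\nu(x)||\nu(y)|-\nu(x)\nu(y)\big)\le\tilde G(\ell)A^2+Cr^{2s-1}A.
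\]
The left side is at least $G(2r)\big(A^2-(\int\nu)^2\big)$. Also $|\int\nu|\le Cr$ and $\tilde G(\ell)\le2G(\ell)\le\frac12G(2r)$. Hence $A\le Cr$.

Covering a strip by $C/\ell$ such balls gives $\int_{\ell<|x_2|<2\ell}|\partial_1\omega|\le C$. Sum over dyadic $\ell\ge|h|$, and use the $L^\infty$ bound in $\{|x_2|<|h|\}$. For horizontal $h$ this gives $\|\delta_h\omega\|_1\le C|h|\log(2/|h|)$. For vertical $h$, monotonicity gives $\|\delta_h\omega\|_1\le C|h|$.
\end{proof}

The last lemma concerns the radial limit problem. Part (a) is essentially known \cite{CCH,Chan}, and nondegeneracy for $p>1$ is proved in \cite{Ao}. We give a direct proof, since we need all $p>0$ and have little boundary regularity. The use of radial transport and Jensen's inequality follows Calvez, Carrillo and Hoffmann \cite{CCH}.

\begin{lemma}\label{radial}
Let $0<p<\frac1{1-s}$. Let $\zeta=U_+^p$ be radial, compactly supported and strictly decreasing on its support. Suppose that $U-\G\zeta$ is constant, and that \eqref{vir} holds with $\omega=\zeta$, constant $V$ and $F(u)=U_+^{p+1}/(p+1)$.
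\begin{itemize}
\item[(a)] The function $\zeta$ is determined by its mass.
\item[(b)] Let $\xi$ be radial, continuous in $\{\zeta>0\}$ and zero elsewhere, with $\int\xi=0$ and $\int_{\{\zeta<t\}}|\xi|\le C\sqrt t$ for $t>0$. If \eqref{lin} holds for all smooth radial fields $Y$, then $\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=1+1/p$, so that $m>2-s$, and let $P=\zeta^m/(p+1)$. We use the variable $a=\pi|x|^2\in(0,A)$, where $A$ is the area of the support. Primes now denote derivatives in $a$. The function $\zeta$ is continuous and monotone, and it is smooth inside its support by interior H\"older estimates. So it is absolutely continuous.

By the binomial series and Euler's integral, the mean of $G(x-y)$ over two circles with $a<b$ is
\[
c_s(b/\pi)^{s-1}\,{}_2F_1(1-s,1-s;1;a/b)=\int_0^1(b-\sigma a)^{s-1}d\nu(\sigma),
\]
where $d\nu$ is a positive multiple of $\sigma^{-s}(1-\sigma)^{s-1}d\sigma$. On $\{0<a<b<A,\ 0<\sigma<1\}$ put
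\[
d\Xi=\zeta(a)\zeta(b)\,da\,db\,d\nu,\qquad\ell=b-\sigma a,\qquad[y]=y(b)-\sigma y(a).
\]
If $y(0)=0$, then $[y]=\int(\one_{(0,b)}-\sigma\one_{(0,a)})y'$. So $[y]/\ell$ is an average of $y'$.

For smooth $y$ with $y(0)=0$, the field $Y=\frac{y(a)}{2a}x$ has $\dv Y=y'$. The mean of $N_Y$ over the two circles is $(s-1)\int\ell^{s-2}[y]\,d\nu$. Thus \eqref{vir} becomes
\begin{equation}\label{R1}
\int Py'\,da=(1-s)\int\ell^{s-2}[y]\,d\Xi.
\end{equation}
Both sides integrate $y'$ against nonnegative $L^1$ densities, which must coincide. So \eqref{R1} extends to all $y'\in L^1(P\,da)$.

(a) Let $\mathcal E(\zeta)=\frac12\int\zeta\G\zeta-p\int P$. Let $\tilde\zeta$ be a second solution with the same mass. Define an increasing map $T$ by $\tilde\zeta(T)T'=\zeta$ and $T(0)=0$. Then $\int\tilde P=\int P(T')^{1-m}$. In particular $(T')^{s-1}\in L^1(P\,da)$. Jensen's inequality and \eqref{R1} give
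\[
\frac12\int\tilde\zeta\,\G\tilde\zeta=\int[T]^{s-1}d\Xi\le\frac1{1-s}\int P(T')^{s-1},
\]
with equality when $T$ is the identity. Since $m>2-s$, the function $\frac{z^{s-1}}{1-s}-\frac{z^{1-m}}{m-1}$ attains its maximum only at $z=1$. Hence $\mathcal E(\tilde\zeta)<\mathcal E(\zeta)$ unless $T'\equiv1$. Exchanging the two solutions proves (a).

(b) Since $U/p=mP/\zeta$, equation \eqref{lin} reads
\begin{equation}\label{R2}
\int\frac{mP}\zeta\xi y'\,da=(1-s)\iiint\ell^{s-2}[y]\big(\xi(a)\zeta(b)+\zeta(a)\xi(b)\big)da\,db\,d\nu.
\end{equation}
Define $X$ by $\zeta X=\int_a^A\xi$. Then $X(0)=0$, $|X|\le C\zeta^{-1/2}$ and $\zeta X'=-\xi-\zeta'X$. As $\zeta'\zeta^{-1/2}$ is integrable and $P\le C\zeta$, we have $X,X'\in L^1(P\,da)$.

The last bracket in \eqref{R2} is minus the divergence of the field $\zeta(a)\zeta(b)(X(a),X(b))$. This field has zero normal component on all three sides of the triangle $0<a<b<A$. At the origin it is $O(b)$, while $\ell^{s-2}[y]=O(b^{s-1})$ for fixed $\sigma<1$. Integrating by parts for fixed $\sigma$, we see that the right side of \eqref{R2} equals
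\[
(1-s)\int\Big((s-2)\ell^{s-3}[X][y]+\ell^{s-2}[Xy']\Big)d\Xi.
\]
Both terms converge absolutely, by \eqref{R1} and $|[y]|\le\ell\|y'\|_\infty$. By \eqref{R1} again, the second contributes
\[
\int P(Xy')'=-\int\frac{mP}\zeta\,\zeta'Xy'.
\]
Moving it to the left side, we arrive at
\[
m\int PX'y'=(2-s)(1-s)\int\ell^{s-3}[X][y]\,d\Xi\le(2-s)\|y'\|_\infty\int P|X'|.
\]
Take the supremum over $\|y'\|_\infty\le1$. Since $m>2-s$, we obtain $X'=0$. Hence $X=0$ and $\xi=0$.
\end{proof}

\end{document}
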